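\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Asymptotic characterization of resonance sets of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize, up to an asymptotically negligible perturbation, the full resonance sets of half-line Schr\"odinger operators with compactly supported smooth, square summable or Sobolev potentials. For smooth potentials the known necessary conditions are sufficient, and all resonances outside a set of density zero are free parameters. For finite smoothness there is a new restriction: the scaling limits of the set must dominate a certain harmonic measure.
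\end{abstract}
\maketitle

\section{Introduction}
Let $q\in L^1(\R_+)$ be a real potential with compact support and put $\ell_q=\max\supp q$. The equation
\[
-\psi''+q\psi=z^2\psi
\]
has one solution that coincides with $e^{izx}$ to the right of $\ell_q$. Its value $f(z)$ at $x=0$ is an entire function of $z$, the \emph{Jost function}. The \emph{resonances} are the zeros of $f$ in $\Cm_-=\{\Im z<0\}$. They form the set $\Res(q)$. All sets below are counted with multiplicities and identified with their counting measures.

\medskip
Several restrictions on $\Res(q)$ are classical. Put $L(z)=\log(e+|z|)$. We call a set $\Lambda\subset\Cm_-$ \emph{admissible} if it has no finite accumulation points, is symmetric about the imaginary axis, and satisfies $|\Im\lambda|\ge cL(\lambda)$ for some $c>0$. Every resonance set is admissible, see \cite{Hitrik, BBP}. If $q$ is smooth, then each region $\{|\Im z|\le AL(z)\}$ contains only finitely many resonances, see \cite{DZ}. There are $\frac2\pi\ell_qr+o(r)$ resonances in the disc of radius $r$, see \cite{Kor} and, for the whole line, \cite{Zworski, Froese}. This law has a local form, which is a consequence of the Breit--Wigner formula \cite[Chapter 2]{DZ}. For a measure $\nu$ in $\Cm_-$ and $t\in\R$ let
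\[
p_t(\lambda)=\frac{|\Im\lambda|}{|t-\lambda|^2},\qquad P_\nu(t)=\int p_t\,d\nu .
\]
Then
\begin{equation}\label{BW}
P_{\Res(q)}(t)\to\ell_q,\qquad |t|\to\infty .
\end{equation}

Much less is known in the converse direction. Korotyaev \cite{Kor} described the Jost functions and proved that the resonances in a bounded domain are free parameters. In \cite{Kor2} he showed that sufficiently fast decaying perturbations preserve the class of resonance sets. Potentials with jump singularities produce strings of resonances along logarithmic curves, see Regge \cite{Regge} and Zworski \cite{Zworski}. On the line, Christiansen and Cunningham \cite{CC} and Cunningham \cite{Cun} obtained several, and even infinitely many, such strings. Belov and Gubkin \cite{BG} pointed out that no explicit sufficient conditions for a set to be a resonance set are known. They proved that certain infinite sets are \emph{contained} in resonance sets. Their sets have density zero and so make up a vanishing proportion of $\Res(q)$. Here we consider the whole set:
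\begin{equation}\label{question}
\textit{For which $\Lambda$ is there a potential $q$ such that $\Res(q)$ is asymptotically equal to $\Lambda$?}
\end{equation}

A set or a measure $\nu$ is called \emph{negligible} if $P_\nu(t)\to0$ as $|t|\to\infty$. A negligible set has $o(r)$ points in the disc of radius $r$. We say that $\Lambda$ and $\Lambda'$ are \emph{asymptotically equal}, and write $\Lambda\approx\Lambda'$, if after the removal of negligible subsets there is a bijection $\lambda\mapsto\lambda'$ between them with
\[
|\lambda-\lambda'|=o(|\Im\lambda|),\qquad |\lambda|\to\infty .
\]
Thus each resonance is located with an error that is small compared to its width. For smooth potentials no displacement is needed.

\begin{Thm}\label{smooth}
Let $\Lambda$ be admissible and let $\ell>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is $q\in C^\infty[0,\infty)$ with $\ell_q=\ell$ such that the symmetric difference of $\Lambda$ and $\Res(q)$ is negligible.
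\item[(b)] There is $q\in C^\infty[0,\infty)$ with $\ell_q=\ell$ such that $\Lambda\approx\Res(q)$.
\item[(c)] $P_\Lambda(t)\to\ell$ as $|t|\to\infty$, and $\{\lambda\in\Lambda\colon|\Im\lambda|\le AL(\lambda)\}$ is negligible for every $A$.
\end{enumerate}
\end{Thm}

For potentials of finite smoothness the resonances may lie at logarithmic depth, and there a new obstruction appears. Consider the measures
\[
\mu_n=\frac1{\log n}\sum_{\lambda\in\Lambda}\delta_{(\lambda-n)/\log n},\qquad n\ge2 .
\]
We call their vague limit points the \emph{scaling limits} of $\Lambda$. Given a scaling limit $\mu$, let $\Omega_\mu$ be the component of $\Cm\setminus\supp\mu$ that contains the closed upper half-plane $\overline{\Cm_+}$. Let $\omega_\mu$ be equal to $1$ in $\overline{\Cm_+}$, to the harmonic measure of $\R$ in $\Omega_\mu\cap\Cm_-$, and to $0$ outside $\Omega_\mu$. The \emph{voltage} of $\mu$ is
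\[
V(\mu)=\sup\{\kappa\ge0\colon\ \kappa\,\Delta\omega_\mu\le2\pi\mu\ \text{ in }\Cm_-\}.
\]
In electrostatic terms, we ground $\supp\mu$ and raise the potential of the real line until the charge induced on $\supp\mu$ is no longer dominated by $\mu$. Note that $V(0)=\infty$.

\begin{Thm}\label{sobolev}
Let $\Lambda$ be admissible, let $\ell>0$ and let $m\ge0$ be an integer. There is $q\in W^{m,2}(\R_+)$ with $\ell_q=\ell$ and $\Lambda\approx\Res(q)$ if and only if
\begin{enumerate}
\item[(i)] $P_\Lambda(t)\to\ell$ as $|t|\to\infty$;
\item[(ii)] there is a real sequence $\{\kappa_n\}$ with $\sum n^{2m+2-2\kappa_n}<\infty$ such that $V(\mu)\ge\limsup_k\kappa_{n_k}$ whenever $n_k\to\infty$ and $\mu_{n_k}\to\mu$.
\end{enumerate}
\end{Thm}

The case $m=0$ answers question \eqref{question} for $q\in L^2$. Condition (ii) holds if $V(\mu)\ge m+\frac32$ for all scaling limits. The obstruction persists for all integrable potentials.

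\begin{Thm}\label{integrable}
If $\Lambda$ is admissible and $\Lambda\approx\Res(q)$ for a compactly supported $q\in L^1(\R_+)$, then $V(\mu)\ge1$ for every scaling limit $\mu$ of $\Lambda$.
\end{Thm}

\begin{Cor}\label{layers}
Let $\Lambda$ be admissible and $P_\Lambda(t)\to\ell>0$. Assume that $\mu_n\to\pi^{-1}dx\times d\nu(-y)$ for a nonzero measure $\nu$ on $(0,\infty)$, and put $b=\min\supp\nu$. Then $\Lambda\approx\Res(q)$ for some compactly supported $q\in W^{m,2}(\R_+)$ if and only if
\[
2b\,\nu(\{b\})\ge m+\tfrac32 .
\]
If $2b\,\nu(\{b\})<1$, then there is no such $q$ even in $L^1(\R_+)$.
\end{Cor}

We end the introduction with three remarks.
\begin{itemize}
\item In Corollary \ref{layers} the top layer of resonances must be a sharp string, and below it anything is allowed. For example, the union of the strings $\{\pm\pi n/\ell_j-ib_j\log(n+1)\}_{n\ge1}$ with $0<b_1<\dots<b_J$ is asymptotically the resonance set of an $L^2$ potential exactly when $\ell_1b_1\ge\frac34$.
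\item The set $\{\pm\pi n/\ell-i(1+\{n\sqrt2\})h(n)\}_{n\ge1}$ fills a band and satisfies $P_\Lambda\to\ell$ for both choices of $h$ below. If $h(n)=b\log(n+1)$, it is not asymptotically equal to any resonance set, however large $b$ is. If $h(n)=\log^2(n+1)$, it is the resonance set of a smooth potential up to a negligible set.
\item We do not characterize the exact equality $\Lambda=\Res(q)$. That property can be destroyed by adding two points, so no asymptotic criterion for it exists. For the class $L^1$ we have only the necessary conditions \eqref{BW} and Theorem \ref{integrable}, and the sufficient condition from Theorem \ref{sobolev}.
\end{itemize}

\section{Jost functions and scaling limits}
We write $z=x+iy$ and $y_-=\max(-y,0)$. The open disc is $B(z,r)$, the area measure is $dA$, and $dx$ is the Lebesgue measure of $\R$ regarded as a measure in $\Cm$. A function $F$ is \emph{symmetric} if $F(-\bar z)=\overline{F(z)}$.

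\subsection{Jost functions}
\begin{Thm}[Korotyaev, Theorem 1.1 in \cite{Kor}]\label{kor}
The Jost function of a nonzero compactly supported real $q\in L^1(\R_+)$ has the form
\begin{equation}\label{jost}
f(z)=1+\int_0^{\infty}K(s)e^{izs}\,ds ,
\end{equation}
where $K$ is real, absolutely continuous on $[0,\infty)$, and $\max\supp K=2\ell_q$. Conversely, every function of this form without zeros in $\overline{\Cm_+}$ is the Jost function of such a potential.
\end{Thm}

We also use the standard fact that $K$ has one derivative more than $q$, see \cite[Chapter 3]{Mar}. We recall the reasons. If $q\in W^{m,2}$, then differentiation of the Volterra equation for the transformation kernel gives $K(s)-\frac12\int_{s/2}^\infty q\in C^{m+1}$, so $K\in W^{m+1,2}(\R_+)$. Conversely, let $K\in W^{m+1,2}(\R_+)$ and let $f$ have no zeros in $\overline{\Cm_+}$. Then $1/f=1+\int_0^\infty k(s)e^{izs}ds$ with $k\in L^1$, and the Marchenko kernel
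\[
M(s)=-K(s)-\int_0^\infty K(s+\sigma)k(\sigma)\,d\sigma,\qquad s>0,
\]
is a compactly supported function in $W^{m+1,2}(\R_+)$. The Marchenko equation at the point $x\ge0$ is uniquely solvable in $L^2(\R_+)$, and its data are $C^{m+1}$ functions of $x$. Hence so is its solution $B_x$, and $q(x)=2\frac{d}{dx}\big(M(2x)+\langle B_x,M(2x+\cdot)\rangle\big)$ belongs to $W^{m,2}$.

The rational correction in the next proof is the one used in \cite[Section 2]{BG}.

\begin{Lem}\label{topot}
Let $F$ be a symmetric entire function with $|F(z)|\ls(1+|z|)e^{2\ell y_-}$ and $t^{m+1}(F(t)-1)\in L^2(\R)$. Then there is $q\in W^{m,2}(\R_+)$ supported in $[0,\ell]$ such that $\Res(q)$ consists of the zeros of $F$ in $\Cm_-$ and finitely many other points. The potential does not depend on $m$.
\end{Lem}
\begin{proof}
By the Paley--Wiener theorem, $F$ has the form \eqref{jost} with a real $K\in W^{m+1,2}(\R)$ supported in $[0,2\ell]$. Hence $F$ has finitely many zeros $z_1,\dots,z_J$ in $\overline{\Cm_+}$. If a function of the form \eqref{jost} vanishes at $a$, then its quotient by $z-a$ is the Fourier transform of
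\[
-ie^{-ias}\Big(1+\int_0^sK(\sigma)e^{ia\sigma}d\sigma\Big),\qquad s>0 .
\]
This function is smoother than $K$ on $\R_+$ and vanishes for $s>2\ell$. So the symmetric function $F(z)\prod_j\frac{z+i}{z-z_j}$ has the form \eqref{jost} with a real kernel in $W^{m+1,2}(\R_+)$ supported in $[0,2\ell]$, and it has no zeros in $\overline{\Cm_+}$. Apply Theorem \ref{kor}.
\end{proof}

\subsection{Scaling limits}
Let $G(z,\lambda)=\log\big|\frac{z-\bar\lambda}{z-\lambda}\big|$ for $z\in\Cm_-$ and $G(z,\lambda)=0$ for $z\in\overline{\Cm_+}$. Put $G_\Lambda=\sum_{\lambda\in\Lambda}G(\cdot,\lambda)$. In $\Cm_-$ we have
\begin{equation}\label{green}
G(z,\lambda)\le\frac{2|y||\Im\lambda|}{|z-\lambda|^2},\qquad |\nabla_zG(z,\lambda)|=\frac{2|\Im\lambda|}{|z-\lambda||z-\bar\lambda|}.
\end{equation}
To an admissible $\Lambda$ with $P_\Lambda\to\ell$ we attach the function
\[
U=2\ell y_--G_\Lambda,\qquad \Delta U=2\pi\Lambda+2(\ell-P_\Lambda(x))\,dx .
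\]

Let $f$ be a Jost function. By \eqref{jost}, $f\to1$ and $f'\to0$ in $\overline{\Cm_+}$. The Hadamard factorization gives $\Im(f'/f)(t)=\ell_q-P_{\Res(q)}(t)+O(t^{-2})$, which proves \eqref{BW}. The canonical factorization of $f$ in $\Cm_-$ shows that, for $\Lambda=\Res(q)$,
\begin{equation}\label{logf}
\log|f(z)|=U(z)+o(1),\qquad|z|\to\infty .
\end{equation}
Integration by parts in \eqref{jost} gives $|f(z)-1|\ls e^{2\ell_qy_-}/|z|$. Hence
\begin{equation}\label{strip}
|\Im\lambda|\ge L(\lambda)/(4\ell_q)\quad\text{for all but finitely many }\lambda\in\Res(q).
\end{equation}

For a function $v$ we write $v_{[n]}(\zeta)=v(n+\zeta\log n)/\log n$.

\begin{Lem}\label{limits}
Let $\Lambda$ be admissible and $P_\Lambda\to\ell$. The sequence $\mu_n$ is vaguely precompact. If $\mu_{n_k}\to\mu$, then $U_{[n_k]}\to u_\mu$ in $L^1_{loc}(\Cm)$, where $u_\mu$ is the unique subharmonic function that vanishes in $\Cm_+$ and satisfies $\Delta u_\mu=2\pi\mu$. We have
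\[
u_\mu=0\ \text{ in }\Omega_\mu,\qquad u_\mu\le2\ell y_-,\qquad\int_{B(0,R)}|u_\mu|\,dA\ls R^3,
\]
uniformly in $\mu$ and $R$. If $\Lambda'\approx\Lambda$ is admissible, then $P_{\Lambda'}\to\ell$ and $\Lambda'$ has the same scaling limits along the same subsequences.
\end{Lem}
\begin{proof}
The functions $P_{\mu_n}(t)=P_\Lambda(n+t\log n)$ are uniformly bounded, and
\begin{equation}\label{mass}
\mu_n(B(0,R))\ls\int_{-2R}^{2R}P_{\mu_n}(t)\,dt\ls R .
\end{equation}
The integral of $G(\cdot,\lambda)$ over $B(0,R)$ is $O(R^2)$ for $|\lambda|\le2R$ and $O(R^3p_0(\lambda))$ otherwise. Thus $\int_{B(0,R)}|U_{[n]}|\,dA\ls R^3$. The Laplacians of $U_{[n]}$ are locally bounded measures, so $\{U_{[n]}\}$ is precompact in $L^1_{loc}$. Every limit along $n_k$ vanishes in $\Cm_+$ and has Laplacian $2\pi\mu$. These two properties determine it, and they force it to vanish in $\Omega_\mu$.

For the last claim, note that $p_t(\lambda')/p_t(\lambda)\to1$ uniformly in $t$ for matched points. Negligible sets do not affect the limits, by the first inequality in \eqref{mass}.
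\end{proof}

\subsection{Negligible measures and slow functions}\label{slow}
A nonincreasing function $\eta\colon\R_+\to(0,\frac1{10}]$ is \emph{slow} if $\eta(t)\to0$, $\eta(2t)/\eta(t)\to1$, and $\eta(t)L(t)^\eps\to\infty$ for every $\eps>0$. Every function that tends to zero is eventually majorized by a slow one.

Let $\nu$ be a measure in $\{y\le-c\}$ with $P_\nu(0)<\infty$. If $|\lambda|\notin[|t|/2,2|t|]$, then $p_t(\lambda)\le4p_0(\lambda)$. By dominated convergence,
\begin{equation}\label{far}
\int_{|\lambda|\notin[|t|/2,\,2|t|]}p_t\,d\nu\to0,\qquad|t|\to\infty .
\end{equation}
This has two consequences. If $P_\nu$ is bounded and $\eps(\lambda)\to0$ as $|\lambda|\to\infty$, then $\eps\nu$ is negligible. If $\nu$ is negligible, then so is $\eps(|\lambda|)^{-2}\nu$ for every sufficiently slowly decreasing $\eps$.

The \emph{Whitney squares} are $[jh,(j+1)h)\times[-2h,-h)$, where $j\in\mathbb Z$ and $h\in2^{\mathbb Z}$. On each of them $p_t$ varies by at most an absolute factor $C_0$. The integral of $p_t$ over any horizontal line in $\Cm_-$ equals $\pi$.

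\section{Ideas of the proofs}
By Lemma \ref{topot}, we need an entire function that is close to $1$ on $\R$ and has the required zeros. We start with a cutoff function $\chi$ that equals $1$ near $\R$ and $0$ wherever $F$ has to be small. We then correct $\chi$ by solving a $\bar\partial$-equation with a subharmonic weight $\varphi$. The correction has size $e^\varphi$. So $\varphi$ should be very negative on $\R$ and nonnegative where $\chi$ varies.

For smooth potentials such a weight is obtained by deleting a small proportion of $\Lambda$. At logarithmic depth the model for the weight is $u_\mu-\kappa\omega_\mu$, which is subharmonic exactly when $\kappa\le V(\mu)$. We glue these models together and use interpolation on a fine net to keep $|F|$ from being too small. The obstruction comes from comparing the scaling limits of $\log|f|$ and $\log|f'|$.

Limits of subharmonic functions are used here in the spirit of Azarin \cite{Azarin}, Eremenko and Sodin \cite{ES}, and Eremenko \cite{Er}. Prescribing values by means of weights with logarithmic poles is a standard device, see \cite{BO}.

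We use H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} in the following form. If $\phi$ is subharmonic in $\Cm$ and $a\in\Cm$, then $\bar\partial s=h$ has a solution with
\[
\int|s|^2e^{-\phi}(1+|z-a|^2)^{-2}dA\le\int|h|^2e^{-\phi}dA,
\]
provided the right-hand side is finite. Powers of $|z|$ are visible in Theorem \ref{sobolev}, so we need a version that loses only logarithms.

\begin{Lem}\label{dbar}
Let $\varphi$ be a symmetric subharmonic function with $\Delta\varphi\ge c\,dx/L(x)$, $c>0$. Let $\chi$ be smooth and symmetric, with
\[
|\nabla\chi(z)|\ls L(x)^{C}(1+|y|)^{-6}e^{\varphi(z)} .
\]
Then there is a symmetric entire function $F$ such that $(F-\chi)e^{-\varphi}\in L^2_{loc}$ and, for some $C'$,
\[
|F(z)-\chi(z)|\ls L(z)^{C'}\exp\Big(\sup_{B(z,1)}\varphi\Big).
\]
\end{Lem}
\begin{proof}
For $n\in\mathbb Z$ let $h_n$ be the restriction of $\bar\partial\chi$ to $\{n\le x<n+1\}$. Put $I_n=[n,n+AL(n)]$ and
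\[
\psi_n(z)=\frac5{|I_n|}\int_{I_n}\log|z-s|\,ds=5\log(1+|z-n|)+O(\log(2L(n))).
\]
If the constant $A$ is large, then $\varphi-\psi_n$ is subharmonic. H\"ormander's theorem with $\phi=2(\varphi-\psi_n)$ and $a=n$ gives $s_n$ with $\bar\partial s_n=h_n$ and
\[
\int|s_n|^2e^{-2\varphi}(1+|z-n|)^6\,dA\ls L(n)^{2C'} .
\]
Hence $s=\sum s_n$ converges in $L^2_{loc}$, and
\[
\|se^{-\varphi}\|_{L^2(B(z,1))}\ls\sum_nL(n)^{C'}(1+|z-n|)^{-3}\ls L(z)^{C'} .
\]
The function $F=\chi-s$ is entire. The mean value property gives $|F(z)-\chi(z)|\ls\|s\|_{L^2(B(z,1))}+\sup_{B(z,1)}|\nabla\chi|$, which yields the estimate. Finally, replace $F$ by $\frac12(F(z)+\overline{F(-\bar z)})$.
\end{proof}

\section{Smooth potentials. Proof of Theorem \ref{smooth}}
Clearly (a) implies (b). If $q$ is smooth, repeated integration by parts in \eqref{jost} gives $f(z)=1+O(|z|^{-1})+O(|z|^{-N}e^{2\ell y_-})$ for all $N$. So each logarithmic region contains finitely many resonances. Together with \eqref{BW} and Lemma \ref{limits}, this shows that (b) implies (c).

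Assume (c). By \eqref{far} and a diagonal argument, there is a slow $\eta$ such that $|P_\Lambda(t)-\ell|\le\eta(|t|)^2$ for large $|t|$ and the set $\{\lambda\in\Lambda\colon|\Im\lambda|\le\eta(|\lambda|)^{-4}L(\lambda)\}$ is negligible. Delete this set. Delete also the points on the imaginary axis, which form a negligible set by dominated convergence.

Now let a Whitney square $Q$ in the right half-plane contain $N_Q$ of the remaining points. Delete
\[
\min\big(N_Q,\ \lceil C_0\,\eta(\dist(0,Q)/2)N_Q\rceil\big)
\]
of them, together with their mirror images. Denote what is left by $\Lambda'$.

The set $\Lambda\setminus\Lambda'$ is negligible. Indeed, the terms proportional to $\eta N_Q$ are covered by Section \ref{slow}. The rounding adds at most one point per occupied square. Among these points, those in squares of side at least $h$ contribute $O(1/h)$ to the Poisson sum, and only finitely many occupied squares are smaller. On the other hand, the choice of $C_0$ and \eqref{far} give, for large $|t|$,
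\begin{equation}\label{room}
P_{\Lambda'}(t)\le P_\Lambda(t)-\eta(|t|)\sum_{\lambda\in\Lambda,\ |\lambda|\le2|t|}p_t(\lambda)\le\ell-\tfrac34\ell\,\eta(|t|).
\end{equation}

Choose a sequence with $a_1\ge1$ and $a_{j+1}\ge2a_j$, and put
\[
H(z)=\sum_j\log\Big|1+\frac{|y|+ix}{a_j}\Big|,\qquad\varphi=2\ell y_--G_{\Lambda'}-H .
\]
Then $H\ge0$ and $H(z)/L(z)\to\infty$. If the sequence is sparse enough, then $H(z)=o(L(z)/\eta(|z|))$. Moreover,
\[
\Delta H=\sum_j\frac{2a_j\,dx}{a_j^2+x^2}\ls\frac{dx}{a_1+|x|}.
\]
We take $a_1$ so large that $\Delta H\le\frac\ell2dx$. By \eqref{room}, $\Delta\varphi\ge c\,dx/L(x)$ outside a bounded interval. After deleting finitely many more symmetric pairs from $\Lambda'$ we have $P_{\Lambda'}\le\ell/2$ on this interval, and then the inequality holds everywhere.

Let $\chi$ be a symmetric smooth function with values in $[0,1]$ and bounded gradient. We require that it equals $1$ on $\{y\ge-\eta(|x|)^{-2}L(x)\}$ and vanishes outside the $1$-neighborhood of this set. After another finite deletion, $\supp\chi$ does not meet $\Lambda'$.

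Let $z\in\supp\nabla\chi$ be large and write $\eta=\eta(|x|)$. Then $|y|\sim\eta^{-2}L(x)$, while $|x-\lambda|\ge\frac12\eta^{-4}L(x)$ for all $\lambda\in\Lambda'$. By \eqref{green} and \eqref{room},
\[
\varphi(z)\ge2\ell|y|-2|y|(1+O(\eta^2))P_{\Lambda'}(x)-H(z)\ge\ell\eta|y|-H(z)\ge0 .
\]
So Lemma \ref{dbar} applies and gives an entire function $F$. Since $Fe^{-\varphi}$ is square summable near each point of $\Lambda'$, the function $F$ vanishes on $\Lambda'$ with the right multiplicities. Since $\varphi\le2\ell y_--H$, it satisfies the assumptions of Lemma \ref{topot} for every $m$.

We obtain a smooth $q$ with $\ell_q\le\ell$ and $\Lambda'\subset\Res(q)$. Now $P_{\Lambda'}\to\ell$ and $P_{\Res(q)}\to\ell_q$. Therefore $\ell_q=\ell$, and $\Res(q)\setminus\Lambda'$ is negligible. This proves (a). \qed

\section{Finite smoothness. Proof of sufficiency in Theorem \ref{sobolev}}
Assume (i) and (ii), and put $N=m+2$. Replacing $\kappa_n$ by $\min(\kappa_n,N)$ preserves (ii). So we may assume that $0\le\kappa_n\le N$ for large $n$.

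\subsection{Local models}
The sequence $(U_{[n]},\kappa_n)$ is precompact in $L^1_{loc}\times\R$, so it approaches the set of its limit points. Hence there are scaling limits $\mu^n$ and numbers $k_n\in[0,N]$ such that, with $u^n=u_{\mu^n}$,
\[
V(\mu^n)\ge k_n,\qquad k_n-\kappa_n\to0,\qquad U_{[n]}-u^n\to0\ \text{ in }L^1_{loc}.
\]
The function $\omega_{\mu^n}$ is superharmonic near $\R$. Hence $u^n-k_n\omega_{\mu^n}$ has a nonnegative Laplacian in all of $\Cm$, and it coincides almost everywhere with a subharmonic function $w^n$. We have
\begin{equation}\label{w}
u^n-N\le w^n\le u^n\le\max(w^n,0),\qquad w^n\le2\ell y_--k_n .
\end{equation}
The last inequality follows from the Phragm\'en--Lindel\"of principle, since $w^n=-k_n$ in $\overline{\Cm_+}$. There is also a dichotomy:
\begin{equation}\label{dich}
\text{if $w^n<0$ in a disc $B$, then either $u^n\equiv0$ in $B$ or $u^n=w^n$ in $B$.}
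\end{equation}
Indeed, $u^n\le0$ in $B$ by \eqref{w}. If $B$ meets $\Omega_{\mu^n}$, the maximum principle gives the first alternative. Otherwise the second one holds.

Choose a slow $\eta$ such that $|P_\Lambda(t)-\ell|\le\eta(|t|)^2$ for large $|t|$ and, for large $n$,
\begin{equation}\label{choice}
|k_n-\kappa_n|\le\eta^4,\qquad\int_{B(0,4R)}|U_{[n]}-u^n|\,dA\le\eta^8,\qquad R\sum_{|\lambda|>2n}p_0(\lambda)\le\eta .
\end{equation}
This is possible because each condition holds eventually for a fixed $\eta$ and becomes weaker as $\eta$ grows. Here and below, whenever an index $n$ is fixed, we abbreviate
\[
\eta=\eta(n),\quad R=\eta^{-6},\quad\delta=\ell\eta^3,\quad L=\log n,\quad\zeta=\alpha+i\beta=\frac{z-n}{L},\quad B_\zeta=B(\zeta+2i\eta^2,\eta^2).
\]
Every fixed power of $1/\eta$ is $o(L^{\eps})$ for each $\eps>0$.

\subsection{The weight}
Put $\eta_\lambda=\eta(|\lambda|/2)$ and $g_\lambda=\min(G(\cdot,\lambda),\log(1/\eta_\lambda))$. Define
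\[
U^*=2\ell y_--\sum_{\lambda\in\Lambda}g_\lambda,\qquad\Phi=2\ell y_--\sum_{\lambda\in\Lambda}a_\lambda g_\lambda,\qquad\Phi_0=\Phi-N\log\big|a+|y|+ix\big| .
\]
Here $a\ge1$ is a large constant, and $a_\lambda=1-\eta_\lambda$ except on a finite symmetric set, where $a_\lambda=0$. As in \eqref{room}, we have $\sum a_\lambda p_t(\lambda)\le\ell-\frac34\ell\eta(|t|)$ for large $|t|$. So, as in the previous section, we can choose first $a$ and then the finite set to get
\[
\Delta\Phi_0\ge c\,\eta(|x|)\,dx .
\]

Clearly $U\le U^*\le\Phi\le2\ell y_-$. If $\nabla g_\lambda(z)\ne0$, then $|z-\lambda|\ge\eta(|z|)|z-\bar\lambda|$. This follows from the truncation when $|\lambda|\le2|z|$ and is obvious otherwise. Also $|z-\bar\lambda|\ge|x-\lambda|$ for $z\in\Cm_-$. Thus \eqref{green} gives
\begin{equation}\label{lip}
|\nabla U^*(z)|+|\nabla\Phi(z)|\ls1/\eta(|z|).
\end{equation}
The Riesz measure $\mu_\Phi$ of $\Phi$ in $\Cm_-$ is obtained from $\Lambda$ by replacing each $\delta_\lambda$ with a measure of mass $a_\lambda$ on a circle within distance $O(\eta_\lambda|\Im\lambda|)$ of $\lambda$. The density of $\Delta\Phi$ on $\R$ tends to zero. Hence the proof of Lemma \ref{limits} applies to $\Phi$ and shows that
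\begin{equation}\label{close}
\Phi_{[n]}-U_{[n]}\to0\quad\text{in }L^1_{loc}.
\end{equation}

Fix a large $n$, and let $S_n$ be the square $\{z\colon|\alpha|\le R,\ |\beta|\le R\}$. On $S_n$ put
\begin{gather*}
\hat w(\zeta)=\sup_{B_\zeta}w^n,\qquad\rho(\zeta)=(N+1)\Big(\frac{\alpha^2-\beta^2}{R^2}+\frac{2|\beta|}{R}\Big),\\
\Phi_n(z)=L\Big[(1-\eta)\hat w(\zeta)+\eta(2\ell\beta_--k_n)-\delta-\rho(\zeta)\Big].
\end{gather*}
The function $\rho$ is nonnegative on the square, at least $N+1$ on its boundary, and harmonic off the real line.

The function $\hat w$ is subharmonic and has Lipschitz constant $O(\eta^{-C})$. To see the latter, note that the supremum of $w^n$ over a disc of radius $r$ is convex in $\log r$. For $\eta^2\le r\le2\eta^2$ it is $O(\eta^{-C})$ in modulus, by Lemma \ref{limits} and \eqref{w}. By \eqref{w} we also have
\begin{equation}\label{gain}
\hat w(\zeta)\le2\ell\max(\beta_--\eta^2,0)-k_n .
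\end{equation}
It follows that
\begin{equation}\label{phin}
\Delta\Phi_n\ge\Big(2\ell\eta-\frac{4(N+1)}R\Big)dx\ge\ell\eta\,dx,\qquad\Phi_n\le2\ell y_--(\kappa_n+\delta/2)L .
\end{equation}

Next we compare $\Phi_n$ with $\Phi$. Apply the sub-mean inequality for $u^n$ on discs of radius $\eta^2$, and use \eqref{choice}, $U\le U^*$ and \eqref{lip}. This gives
\begin{equation}\label{dom}
L\sup_{B_\zeta}u^n\le U^*(z)+o(L),\qquad z\in S_n .
\end{equation}
For $|\lambda|\le2n$ we have $a_\lambda\le1-\eta$. By \eqref{green} and \eqref{choice}, the sum of $g_\lambda$ over $|\lambda|>2n$ is $o(L)$ on $S_n$. Therefore
\[
\Phi_n+L\rho\le(1-\eta)U^*+2\ell\eta y_-+o(L)=2\ell y_--(1-\eta)\sum g_\lambda+o(L)\le\Phi+o(L)\quad\text{on }S_n .
\]
Since $\Phi_0=\Phi-NL+o(1)$ on $S_n$, we get $\Phi_n<\Phi_0$ near $\partial S_n$ for all $n\ge n_0$.

Let $\varphi(z)$ be the maximum of $\Phi_0(z)$ and of those values $\Phi_n(z)$, $\Phi_n(-\bar z)$, $n\ge n_0$, that are defined. By what we have proved, $\varphi$ is symmetric, continuous and subharmonic, and
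\begin{equation}\label{phi}
\Delta\varphi\ge c\,\eta(|x|)\,dx,\qquad|\nabla\varphi|\ls L(z)^{1/2},\qquad\Phi_0\le\varphi\le\Phi+o(L(z)),\qquad\varphi\le2\ell y_- .
\end{equation}

\subsection{The cutoff}
To a point $z$ with $x\ge n_0$ we attach the integer $n$ nearest to $x$. Let $T$ be the set of such points with $-2\eta^{-2}\le\beta\le0$. On $T$ we have $\rho=O(\eta^4)=o(\delta)$. Call $z\in T$ \emph{free} if $u^n\equiv0$ in $B_\zeta$.

If $z$ is free, then $\hat w(\zeta)\ge-N$ by \eqref{w}, so $\varphi(z)/L\ge2\ell\eta\beta_--N-o(1)$. Hence free points with $\varphi(z)\le0$ satisfy $\beta_-\ls1/\eta$.

If $z\in T$ is not free, then $\beta_->\eta^2$, since otherwise $B_\zeta\subset\Cm_+$. By \eqref{gain}, $2\ell\beta_--k_n\ge\hat w(\zeta)+2\ell\eta^2$. So $\varphi(z)/L\ge\hat w(\zeta)+2\delta-\delta-\rho$. Moreover, $\hat w(\zeta)=\sup_{B_\zeta}u^n$: use \eqref{w} if $\hat w(\zeta)\ge0$, and \eqref{dich} otherwise. Thus, for large $n$,
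\begin{equation}\label{notfree}
\varphi(z)\ge L\sup_{B_\zeta}u^n+\delta L/2\qquad\text{if $z\in T$ is not free.}
\end{equation}

Let $\mathcal A$ consist of $\overline{\Cm_+}$, the free points with $\varphi\le0$, and their mirror images. Take a symmetric smooth $\chi$ with values in $[0,1]$ and bounded gradient, equal to $1$ near $\mathcal A$ and supported in the $1$-neighborhood of $\mathcal A$.

We claim that $\varphi>0$ on $\supp\nabla\chi$ outside a compact set. Suppose that $z'\in\supp\nabla\chi$ has large real part and $\varphi(z')\le0$. Then $z'\in T\setminus\mathcal A$, so $z'$ is not free. In particular $|\Im z'|>1$, and so there is a free point $z$ with $|z-z'|\le1$. The discs $B_\zeta$ and $B_{\zeta'}$, drawn in the $z$-plane, contain a common disc of radius $\eta^2L/2$. By \eqref{choice}, the mean of $U$ over this disc is $O(\eta^4L)$, because $z$ is free. By \eqref{choice} and \eqref{notfree} for $z'$, the same mean is at most $-\delta L/3$. This contradiction proves the claim.

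On $\supp\nabla\chi$ we have $|y|\ls L(x)^2$. So Lemma \ref{dbar} applies to $\varphi$ and $\chi$ and gives an entire function $F_1$. We also note that \eqref{dom}, applied at the free points, and \eqref{lip} imply
\begin{equation}\label{suppchi}
\Phi(z)\ge-o(L(z)),\qquad z\in\supp\chi .
\end{equation}

\subsection{Construction of the potential}
Fix $c_0<1/(40\ell)$ such that $|\Im\lambda|\ge10c_0L(\lambda)$ on $\Lambda$. Let $\mathcal W$ be the family of Whitney squares whose closures lie in $\{-y\ge c_0L(z),\ |z|\ge r_0\}$, where $r_0$ is large. Divide each such square, of side $h$, into equal squares of side comparable to $h^{2/3}$, in a symmetric way. Let $Z=\{z_j=x_j+iy_j\}$ be the set of their centers.

The set $Z$ has area density $O(|y|^{-4/3})$. Integration over horizontal lines, together with \eqref{green}, gives
\begin{gather*}
P_Z(t)\ls L(\max(|t|,r_0))^{-1/3},\\
G_Z(z)\ls|y|^{2/3}\log|y|\qquad\text{if }\dist(z,Z)\ge\tfrac12,\ |y|\ge2 .
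\end{gather*}
In the second estimate, the $O(|y|^{2/3})$ points within distance $|y|/2$ of $z$ contribute $O(\log|y|)$ each. The other points contribute $O\big(|y|\int_0^\infty s^{-1/3}(s+|y|)^{-1}ds\big)$ in total. By the first estimate and \eqref{phi}, for large $r_0$ the weight $\varphi-G_Z$ satisfies the assumption of Lemma \ref{dbar}.

Let $\theta$ be a smooth radial function that equals $1$ in $B(0,\frac12)$ and is supported in $B(0,1)$. Put
\[
\chi_2(z)=\sum_jc_j\theta(z-z_j),\qquad|c_j|=\exp\big(\varphi(z_j)-|y_j|^{3/4}\big),\qquad\arg c_j=\arg F_1(z_j),
\]
with $c_j>0$ if $F_1(z_j)=0$. Since $L(z_j)\ls|y_j|$, we have $|\nabla\chi_2|\ls(1+|y|)^{-6}e^{\varphi-G_Z}$. Lemma \ref{dbar} gives an entire function $F_2$, and the poles of the weight force $F_2(z_j)=c_j$. The symmetric entire function $F=F_1+F_2$ satisfies
\begin{gather}
|F-\chi|+|F_1-\chi|\le\exp\big(\varphi+O(L(z)^{1/2})\big),\label{upper}\\
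|F(z_j)|=|F_1(z_j)|+|c_j|.\label{lower}
\end{gather}

On the real line $\chi=1$ and $e^{\Phi_0(t)}\le|t|^{-N}$. By \eqref{upper} and \eqref{phin},
\[
\int_\R t^{2m+2}|F-1|^2dt\ls1+\sum_{n\ge n_0}n^{2m+2-2\kappa_n}\,RL\,e^{-\delta L+O(L^{1/2})}<\infty .
\]
Also $|F(z)|\ls(1+|z|)e^{2\ell y_-}$. Lemma \ref{topot} gives $q\in W^{m,2}(\R_+)$ supported in $[0,\ell]$. Its resonances are, up to a finite set, the zeros of $F$ in $\Cm_-$. Denote the set of these zeros by $\Sigma$. It remains to prove that $\Sigma\approx\Lambda$, since then $\ell_q=\ell$ by \eqref{BW} and Lemma \ref{limits}.

\subsection{Comparison of $\log|F|$ and $\Phi$}
Put $\mathcal E=\big|\log|F|-\Phi\big|$.

\begin{Lem}\label{compare}
The restriction $\mathfrak m$ of the measure $(1+\mathcal E)y^{-2}dA$ to the union of the squares in $\mathcal W$ is negligible.
\end{Lem}
\begin{proof}
By \eqref{upper}, \eqref{phi} and \eqref{suppchi}, we have $\log|F|\le\Phi+o(L(z))$ as $|z|\to\infty$. Let $Q\in\mathcal W$ have side $h$, and let $L_Q$ be the value of $L(\cdot)$ at its center. For $z_j\in Q$ put $d_j=\max(\Phi(z_j)-\log|F(z_j)|,0)$.

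Consider the disc centered at $z_j$ and circumscribed about its small square. By \eqref{lip}, $\Phi$ oscillates by $O(h^{3/4})$ on this disc. The sub-mean inequality for $\log|F|$ and the upper bound above show that the mean of $\mathcal E$ over the disc is at most $d_j+O(h^{3/4})+o(L_Q)$. So the mean $\mathcal E_Q$ of $\mathcal E$ over $Q$ satisfies
\begin{equation}\label{EQ}
\mathcal E_Q\ls\frac1{\#(Z\cap Q)}\sum_{z_j\in Q}d_j+h^{3/4}+o(L_Q).
\end{equation}
By \eqref{lower} and $\varphi\ge\Phi_0$, we have $d_j\ls L_Q+h^{3/4}$. Hence $\mathcal E_Q\ls L_Q+h^{3/4}$ for all $Q$.

Now fix $A$, and let $Q$ tend to infinity with $h\le AL_Q$. We show that $\mathcal E_Q=o(L_Q)$. By symmetry we may assume that $Q\subset T$. For $z_j\in Q$, with the corresponding $n$ and $\zeta$, we claim that
\[
\log|F(z_j)|\ge L\sup_{B_\zeta}u^n-o(L).
\]
If $z_j$ is not free, this follows from \eqref{lower} and \eqref{notfree}. If $z_j$ is free and $\varphi(z_j)\ge-L^{3/4}$, it follows from \eqref{lower}. In the remaining case $z_j\in\mathcal A$, and $|F(z_j)|\ge|F_1(z_j)|\ge\frac12$ by \eqref{upper}.

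By this claim, \eqref{choice} and \eqref{lip}, $d_j$ is at most $o(L)$ plus the mean of the nonnegative function $\Phi-U$ over the disc $n+LB_\zeta$. The radii of these discs are much larger than the step of the net. So the average of $d_j$ over $Z\cap Q$ is at most $o(L)$ plus a constant times the mean of $\Phi-U$ over the doubled square $2Q$. This is $o(L)$ by \eqref{close}, and \eqref{EQ} gives $\mathcal E_Q=o(L_Q)$.

The general bound on $\mathcal E_Q$ shows that $P_{\mathfrak m}(0)<\infty$. By \eqref{far}, only squares at distance comparable to $|t|$ from the origin matter in $P_{\mathfrak m}(t)$. Integrating over horizontal lines, we get
\[
P_{\mathfrak m}(t)\ls o(1)+o(L(t))\int_{c_0L(t)/2}^\infty\frac{ds}{s^2}+\int_{AL(t)/2}^\infty\frac{L(t)+s^{3/4}}{s^2}\,ds\ls o(1)+\frac1A .
\]
Since $A$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Matching of points}
Choose a slow $\eps$ such that $\eta=o(\eps)$ and $\eps(|z|)^{-2}\mathfrak m$ is negligible. Take a smooth partition of unity $\{\theta_i\}$ in $\Cm_-$ subordinate to discs $D_i=B(v_i,r_i)$, where $r_i=\eps_i|\Im v_i|$ and $\eps_i=\eps(|v_i|)$. We require that the discs $2D_i$ have bounded overlap and that $|\nabla^k\theta_i|\ls r_i^{-k}$ for $k=1,2$. Write $\nu(\theta_i)=\int\theta_i\,d\nu$.

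Consider only the discs that meet $\Lambda\cup\Sigma$. By \eqref{strip} and the choice of $c_0$, all but finitely many of them are covered by $\mathcal W$. For these discs, Green's formula and the description of $\mu_\Phi$ give
\[
2+|\Sigma(\theta_i)-\mu_\Phi(\theta_i)|\ls\eps_i^{-2}\mathfrak m(D_i),\qquad|\mu_\Phi(\theta_i)-\Lambda(\theta_i)|\ls\frac{\eta(|v_i|)}{\eps_i}\,\#(\Lambda\cap2D_i),
\]
again with finitely many exceptions. Therefore the measure
\begin{equation}\label{defect}
\sum_i\big(2+|\Sigma(\theta_i)-\Lambda(\theta_i)|\big)\delta_{v_i}
\end{equation}
is negligible.

We now use the integrality theorem for flows. It says that the entries of a finite nonnegative matrix with integer row sums can be rounded to neighboring integers so that the row sums are preserved and each column sum changes by at most $1$. Apply it to finitely many rows of the matrix $(\theta_i(\lambda))_{\lambda,i}$, whose row sums equal $1$, and pass to a diagonal limit. We obtain a partition of $\Lambda$ into sets $\Lambda_i\subset D_i$ with $|\#\Lambda_i-\Lambda(\theta_i)|\le1$. In the same way we partition $\Sigma$ into sets $\Sigma_i\subset D_i$.

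Match as many points of $\Lambda_i$ with points of $\Sigma_i$ as possible. Matched points are at distance at most $2r_i=o(|\Im v_i|)$. The unmatched points form negligible sets, because \eqref{defect} is negligible. Thus $\Sigma\approx\Lambda$, and sufficiency is proved. \qed

\section{The obstruction. Proof of necessity in Theorem \ref{sobolev} and of Theorem \ref{integrable}}
By Lemma \ref{limits} we may assume that $\Lambda=\Res(q)$. Then (i) is \eqref{BW}. We use three standard facts about subharmonic functions.
\begin{itemize}
\item A sequence that is locally bounded above has a subsequence that converges in $L^1_{loc}$ to a subharmonic $v$ or locally uniformly to $v\equiv-\infty$. Along it, the upper limit of the maxima over a compact set is at most the maximum of $v$ there (Hartogs' lemma). See \cite[Theorem 4.1.9]{Hor2}.
\item A domain $D$ is non-thin at its boundary points, that is, $v(\zeta)=\limsup_{D\ni\zeta'\to\zeta}v(\zeta')$ for $\zeta\in\partial D$. See \cite[Theorem 3.8.3]{Ran}.
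\item If $v\le0$ in a domain and $\limsup v\le-\kappa$ on a part of the boundary with harmonic measure $\omega$, then $v\le-\kappa\omega$ (the two-constants theorem). See \cite[Theorem 4.3.7]{Ran}.
\end{itemize}

\begin{Lem}\label{obstruction}
Let $f$ be the Jost function of $q$, let $r$ be a rational function with $r(\infty)=1$, and put $g=f/r$. Assume that $\mu_{n_k}\to\mu$ and that, for some $\kappa\ge0$,
\[
|g'(z)|\le n_k^{-\kappa+o(1)}\qquad\text{for }z\in\overline{\Cm_+},\ |z-n_k|\le\log^2n_k .
\]
Then $V(\mu)\ge\kappa$.
\end{Lem}
\begin{proof}
Write $u=u_\mu$, $\Omega=\Omega_\mu$ and $\omega=\omega_\mu$. By \eqref{logf} and Lemma \ref{limits}, $(\log|g|)_{[n_k]}\to u$ in $L^1_{loc}$. Passing to a subsequence, we may assume that $(\log|g'|)_{[n_k]}$ converges to some $v$.

The Cauchy estimate $|g'(z)|\le\sup_{B(z,1)}|g|$ and Hartogs' lemma give $v\le u$. In particular, $v\le0$ in $\Omega$. By assumption $v\le-\kappa$ in $\Cm_+$, and hence also on $\R$. By the two-constants theorem, $v\le-\kappa\omega$ in $\Omega$. Thus
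\[
v\le w:=u-\kappa\omega\qquad\text{everywhere.}
\]

Let $\zeta\in\partial\Omega$. Then $\zeta\in\supp\mu$, and $w(\zeta)=u(\zeta)=0$ by non-thinness. We claim that $v(\zeta)\ge0$. Otherwise, by Hartogs' lemma, there are a disc $D\ni\zeta$ and $\eps>0$ such that $|g'|\le n_k^{-\eps}$ on $D_k=n_k+D\log n_k$ for large $k$. So $g$ oscillates by $O(n_k^{-\eps}\log n_k)$ on $D_k$. Since $u=0$ on the nonempty open set $D\cap\Omega$, we have $|g|\ge n_k^{-\eps/2}$ somewhere in $D_k$. Therefore $g$ has no zeros in $D_k$, and $\mu(D)=0$. This contradicts $\zeta\in\supp\mu$.

Consequently, for every circle centered at $\zeta\in\partial\Omega$,
\[
w(\zeta)=0\le v(\zeta)\le(\text{mean of }v)\le(\text{mean of }w).
\]
Off $\partial\Omega$ the function $w$ is clearly subharmonic. It is upper semicontinuous on $\partial\Omega$, because $w\le u$ with equality there. So $w$ is subharmonic in $\Cm$, which gives $\kappa\Delta\omega\le2\pi\mu$ in $\Cm_-$.
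\end{proof}

\begin{proof}[Proof of Theorem \ref{integrable}]
Integration by parts gives $|f'(z)|\ls1/|z|$ in $\overline{\Cm_+}$, since $sK(s)$ is absolutely continuous. Apply Lemma \ref{obstruction} with $r=1$ and $\kappa=1$.
\end{proof}

\begin{proof}[Proof of necessity of \textup{(ii)}]
Let $q\in W^{m,2}(\R_+)$. Integrating by parts $m+1$ times in \eqref{jost}, we get $f(z)=r(z)+z^{-m-1}k(z)$. Here $r$ is a polynomial in $1/z$ with $r(\infty)=1$, and $k$ is the Fourier transform of a function in $L^2(0,2\ell)$. For $g=f/r$ and large $|z|$ we have
\[
|g'(z)|\ls|z|^{-m-1}(|k(z)|+|k'(z)|).
\]
Let $b_n$ be the maximum of $|k|+|k'|$ over $\{z\in\overline{\Cm_+}\colon|z-n|\le\log^2n\}$. Then $b_n^2$ is bounded by a constant times the integral of $|k|^2$ over the $1$-neighborhood of this half-disc. For a fixed $z$, the sum of $\log^{-6}n$ over those $n\ge2$ whose neighborhood contains $z$ is $O((2+y)^{-2})$. By Plancherel's theorem,
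\[
\sum_{n\ge2}\frac{b_n^2}{\log^6n}\ls\int_{-1}^\infty\frac{dy}{(2+y)^2}\int_\R|k(x+iy)|^2dx<\infty .
\]
Define $\kappa_n$ by $n^{-\kappa_n}=n^{-m-1}(b_n+n^{-1})\log^{-3}n$. This sequence is bounded, and $\sum n^{2m+2-2\kappa_n}<\infty$. On the $n$-th half-disc we have $|g'|\le n^{-\kappa_n+o(1)}$. If $\mu_{n_k}\to\mu$, pass to a subsequence along which $\kappa_{n_k}$ tends to its upper limit, and apply Lemma \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{layers}]
The only scaling limit $\mu$ has $\Omega_\mu=\{y>-b\}$ and $\omega_\mu=1-y_-/b$ in $\Omega_\mu$. In $\Cm_-$, the measure $\Delta\omega_\mu$ is $1/b$ times the length on the line $y=-b$. Hence $V(\mu)=2b\,\nu(\{b\})$.

If $V(\mu)\ge m+\frac32$, then (ii) holds with $\kappa_n=m+\frac32+\frac{\log\log n}{\log n}$. If $V(\mu)<m+\frac32$, then every sequence with $\limsup\kappa_n\le V(\mu)$ makes the series in (ii) diverge. It remains to apply Theorems \ref{sobolev} and \ref{integrable}, and to note that $\Lambda\approx\Res(q)$ forces $\ell_q=\ell$.
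\end{proof}

\begin{thebibliography}{99}
\bibitem{Azarin} V. Azarin, \emph{Growth Theory of Subharmonic Functions}, Birkh\"auser, 2009.
\bibitem{BBP} A. Baranov, Y. Belov, A. Poltoratski, De Branges functions of Schroedinger equations, \emph{Collect. Math.} 68 (2017), 251--263.
\bibitem{BG} Y. Belov, P. Gubkin, Resonances sets of Schr\"odinger operators, arXiv:2602.04828.
\bibitem{BO} B. Berndtsson, J. Ortega-Cerd\`a, On interpolation and sampling in Hilbert spaces of analytic functions, \emph{J. Reine Angew. Math.} 464 (1995), 109--128.
\bibitem{CC} T. J. Christiansen, T. Cunningham, Singularities and asymptotic distribution of resonances for Schr\"odinger operators in one dimension, arXiv:2311.00804.
\bibitem{Cun} T. Cunningham, Distribution of zeros of holomorphic functions and resonances in logarithmic regions for Schr\"odinger operators on Euclidean space, arXiv:2608.23306.
\bibitem{DZ} S. Dyatlov, M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, AMS, 2019.
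\bibitem{Er} A. Eremenko, Zeros and coefficients, arXiv:2209.12022.
\bibitem{ES} A. Eremenko, M. Sodin, The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory, \emph{St. Petersburg Math. J.} 3 (1992), 109--136.
\bibitem{Froese} R. Froese, Asymptotic distribution of resonances in one dimension, \emph{J. Differential Equations} 137 (1997), 251--272.
\bibitem{Hitrik} M. Hitrik, Bounds on scattering poles in one dimension, \emph{Comm. Math. Phys.} 208 (1999), 381--411.
\bibitem{Hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{Hor2} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Kor} E. Korotyaev, Inverse resonance scattering on the half line, \emph{Asymptot. Anal.} 37 (2004), 215--226.
\bibitem{Kor2} E. Korotyaev, Stability for inverse resonance problem, \emph{Int. Math. Res. Not.} 2004, no. 73, 3927--3936.
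\bibitem{Mar} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, 1986.
\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{Regge} T. Regge, Analytic properties of the scattering matrix, \emph{Nuovo Cimento} 8 (1958), 671--679.
\bibitem{Zworski} M. Zworski, Distribution of poles for scattering on the real line, \emph{J. Funct. Anal.} 73 (1987), 277--296.
\end{thebibliography}

\end{document}
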